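\documentclass[11pt,leqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Critical fractional scalar field equations in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the critical equation
$$(-\Delta)^s u=|u|^{\frac{4s}{1-2s}}u,\qquad 0<s<\tfrac12,$$
has no sign-changing solution on $\R$, so that its only nontrivial solutions are Sobolev extremals. We also show that the Dirichlet problem in a bounded interval or a half-line has only the zero solution. This settles the one-dimensional case of a problem left open by Ros-Oton and Serra. The proofs combine a Brezis--Kato argument with a Poho\v{z}aev identity whose multiplier has a pole at a zero of the solution. By the same identity, if $1/4<s<1/2$, then the Brezis--Nirenberg problem in an interval has no nontrivial solution for small $\lambda>0$, with no restriction on sign, symmetry or energy.
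\end{abstract}

\maketitle

\section{Introduction}

Equations driven by the fractional Laplacian describe dispersive waves and crystal dislocations, and they arise in conformal geometry. Several basic tools of the second order theory are missing for them. There is no phase plane, even on the line, cf. \cite{FrankLenzmann}. Moreover, a solution that is flat on the boundary of a domain does not remain a solution when it is extended by zero, so unique continuation cannot be invoked there.

Our first goal is to study solutions of arbitrary sign to
\begin{equation}\label{eq:crit}
\Ds u=|u|^{2^*-2}u\quad\text{in }\Om,\qquad u=0\quad\text{in }\R^N\setminus\Om,
\end{equation}
where $0<s<1$, $N>2s$ and $2^*:=\frac{2N}{N-2s}$. For $s=1$, the Poho\v{z}aev identity and unique continuation exclude all nontrivial solutions in a smooth bounded star-shaped domain. For $s<1$, Fall and Weth \cite{FallWeth} excluded positive solutions in such domains and in the half-space. Ros-Oton and Serra \cite{RS} found the fractional Poho\v{z}aev identity and used it to exclude bounded solutions of any sign for supercritical powers. At the critical power their identity only says that $u/\dist(\cdot,\partial\Om)^s$ vanishes on the boundary, and they left the case of sign-changing solutions open. The corresponding statement for the half-space is taken as a hypothesis in the global compactness theorem of Brasco, Squassina and Yang \cite{BSY}, cf. \cite{PalatucciPisante}. As far as we know, the problem in a ball or a half-space has not been solved for any pair $(N,s)$. The analogous gap for the planar $p$-Laplacian was recently closed by Mercuri \cite{Mercuri} by means of unique continuation, and it persists for the logarithmic Laplacian \cite{Log}.

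If $\Om=\R^N$, then the positive solutions are the extremals of the Sobolev inequality found by Lieb \cite{Lieb}. This was proved by Chen, Li and Ou \cite{CLO} and by Li \cite{Li}. In higher dimensions there are also sign-changing solutions of finite energy, see Ding \cite{Ding} for $s=1$ and \cite{GarridoMusso,HS} for fractional orders. These constructions do not apply to $N=1$.

In the rest of the paper $N=1$, $0<s<1/2$, $\beta:=1-2s$, and $\Om$ is an open interval, which may be bounded, a half-line or the whole line. Thus $2^*=2/\beta$ and
$$\Ds u(x)=c_s\int_\R\frac{u(x)-u(y)}{|x-y|^{1+2s}}\,dy,\qquad c_s:=\frac{\Gamma(1+2s)\sin(\pi s)}{\pi}.$$
We consider the more general problem
\begin{equation}\label{eq}
\Ds u=g(u)\quad\text{in }\Om,\qquad u=0\quad\text{in }\R\setminus\Om,
\end{equation}
under the standing assumption
\begin{itemize}
\item[$(g0)$] $g:\R\to\R$ is locally Lipschitz and $g(0)=0$.
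\end{itemize}
By a {\em solution} we mean a function $u\in L^\infty_{\rm loc}(\R)$ that vanishes a.e. outside $\Om$, satisfies
$$\|u\|_*:=\int_\R\frac{|u(x)|}{(1+|x|)^{1+2s}}\,dx<\infty,$$
and solves the equation in the sense of distributions in $\Om$. If $\Om$ is a half-line, then we also require $u$ to be bounded. Solutions are of class $C^1$ in $\Om$ (Lemma \ref{lem:reg}). Let $\cD^s(\Om)$ be the space of all $u\in L^{2^*}(\R)$ that vanish a.e. outside $\Om$ and satisfy $\langle u,u\rangle<\infty$, where
$$\langle u,v\rangle:=\frac{c_s}{2}\iint_{\R^2}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{1+2s}}\,dx\,dy.$$
A {\em weak solution} is a function $u\in\cD^s(\Om)$ such that $\langle u,v\rangle=\int_\Om g(u)v\,dx$ for all $v\in\cD^s(\Om)$.

Our main theorem describes all solutions to \eqref{eq:crit} in dimension one.

\begin{theorem}\label{th:main}
Let $N=1$, $0<s<1/2$, and let $u$ be a solution or a weak solution to \eqref{eq:crit}.
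\begin{itemize}
\item[(a)] If $\Om$ is a bounded interval or a half-line, then $u=0$.
\item[(b)] If $\Om=\R$, then either $u=0$, or there are $\mu>0$ and $x_0\in\R$ such that
$$u(x)=\pm A_s\Big(\frac{\mu}{\mu^2+(x-x_0)^2}\Big)^{\frac{1-2s}{2}},\qquad A_s^{2^*-2}=4^s\,\frac{\Gamma(\frac12+s)}{\Gamma(\frac12-s)}.$$
\end{itemize}
\end{theorem}

Part (b) requires neither finite energy nor any condition at infinity other than the one that makes $\Ds u$ meaningful. Part (a) verifies the hypothesis of \cite{BSY} for $\Ds$ on the line, and part (b) identifies all the concentration profiles of Palais--Smale sequences that occur there.

We prove the known boundedness of weak solutions by the method used by Mederski and Siemianowski \cite{MS} for the bi-Laplacian, where second order tools are missing as well. They view the nonlinearity as a critical potential and invert its small part by a Neumann series, building on \cite{BrezisKato,VdV}. The resulting regularity then justifies a Poho\v{z}aev identity with cut-off multipliers. The multiplier in \cite{MS} comes from dilations, which give no information on \eqref{eq:crit} in $\R$. We use interior regularity to admit a vector field with a {\em pole at a zero of $u$}. Let
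$$G(t):=\int_0^tg(\tau)\,d\tau,\qquad H(t):=\frac{\beta}{2}\,tg(t)-G(t),\qquad \kappa:=\frac{(1+2s)c_s}{4},$$
and
$$Q(v):=\iint_{\R^2}\Lambda(x,y)v(x)v(y)\,dx\,dy,\qquad \Lambda(x,y):=|x|^\beta+|y|^\beta-|x-y|^\beta.$$
Up to a factor, $\Lambda$ is the covariance of fractional Brownian motion. Its positive definiteness goes back to Schoenberg \cite{Schoenberg}.

\begin{theorem}\label{th:Poho}
Let $u$ be a solution to \eqref{eq} such that $u(x_0)=0$ for some $x_0\in\Om$, and put $v(x):=u(x_0+x)/x^2$.
\begin{itemize}
\item[(a)] If $\Om=(a,b)$ is bounded, then
\begin{equation}\label{eq:Poho}
\kappa\,Q(v)+\int_\Om H(u)\Big(\frac1{(x-x_0)^2}+\frac1{(x_0-a)(b-x_0)}\Big)\,dx=0.
\end{equation}
If $\Om=\R$ and $u$ is bounded, then \eqref{eq:Poho} holds without the last fraction.
\item[(b)] For any interval $\Om$, we have $u=0$ provided that
\begin{itemize}
\item[$(g1)$] $H(t)\geq0$ for all $t\in\R$.
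\end{itemize}
\end{itemize}
\end{theorem}

Condition $(g1)$ holds for $g(t)=|t|^{p-1}t-mt$ with $p\geq2^*-1$ and $m\geq0$. Hence these equations have no sign-changing solutions on $\R$, not even periodic ones. It cannot be dropped: for $g(t)=t$ and $u(x)=\sin x$, the two terms in \eqref{eq:Poho} are $s\pi$ and $-s\pi$.

Poho\v{z}aev multipliers that vanish on the boundary and act through their third derivative were used by Brezis and Nirenberg \cite{BN}. Fractional identities for general Lipschitz vector fields are due to Djitte, Fall and Weth \cite{DFW}, and Lemma \ref{lem:compactX} below is a variant of their formula. The new point is the singular field, together with the sign that it produces.

Theorem \ref{th:Poho} is also useful when $(g1)$ fails. Consider the Brezis--Nirenberg problem
\begin{equation}\label{eq:BN}
\Ds u=\lambda u+|u|^{2^*-2}u\quad\text{in }\Om,\qquad u=0\quad\text{in }\R\setminus\Om.
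\end{equation}

\begin{theorem}\label{th:BN}
Let $\Om$ be a bounded interval and $1/4<s<1/2$. Then there is $\lambda_*>0$ such that, for $0\leq\lambda<\lambda_*$, the only weak solution to \eqref{eq:BN} is $u=0$.
\end{theorem}

The range of $s$ is optimal. Indeed, Servadei and Valdinoci \cite{SV} proved that, if $N\geq4s$, then a nontrivial solution exists for every $\lambda$ between $0$ and the first Dirichlet eigenvalue. Nonexistence results in the critical dimensions $2s<N<4s$ usually concern positive or radial solutions, see \cite{BN,PucciSerrin,Grunau,Robert} for integer $s$. For $s=1$ and $N=3$ such a restriction is necessary: answering a question of Brezis, Sun, Wei and Yang \cite{SWY} constructed sign-changing solutions in the ball for every $\lambda>0$. By Theorem \ref{th:BN}, the one-dimensional fractional version of this question has the opposite answer.

We stress that we do not settle the problem of \cite{RS} for $N\geq2$. Our method relies on the fact that every vector field on the line is conformal, and Theorem \ref{th:main}(b) is false in high dimensions.

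Section \ref{sec:reg} collects the regularity results. We prove Theorem \ref{th:Poho} in Section \ref{sec:Poho} and deduce Theorem \ref{th:main} in Section \ref{sec:main}. Section \ref{sec:comp} contains a compactness lemma for supersolutions, which is used in Section \ref{sec:BN} to prove Theorem \ref{th:BN}.

\section{Regularity theory}\label{sec:reg}

We use the following standard interior estimates, see \cite[Section 2]{Silvestre} and \cite[Section 2]{RSreg}. Suppose that $w\in L^\infty_{\rm loc}(\R)$, $\|w\|_*<\infty$ and $\Ds w=h$ in an open interval $J$ in the sense of distributions. If $h\in L^\infty_{\rm loc}(J)$, then $w\in C^\gamma_{\rm loc}(J)$ for all $0<\gamma<2s$. If $h\in C^\alpha_{\rm loc}(J)$, where $0<\alpha<1$ and $\alpha+2s\neq1$, then $w\in C^{\alpha+2s}_{\rm loc}(J)$. Finally, for $J=(-1,1)$ and $0<\gamma<2s$,
\begin{equation}\label{eq:Holder}
\|w\|_{C^\gamma([-1/2,1/2])}\leq C\big(\|w\|_{L^\infty(\R)}+\|h\|_{L^\infty(J)}\big).
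\end{equation}

\begin{lemma}\label{lem:reg}
Let $u$ be a solution to \eqref{eq}. Then $u\in C^1(\Om)$, the function
\begin{equation}\label{eq:abs}
x\mapsto\int_\R\frac{|u(x)-u(y)|}{|x-y|^{1+2s}}\,dy
\end{equation}
is locally bounded in $\Om$, and the equation holds at every point of $\Om$. If $u$ is bounded and $0<\gamma<2s$, then there is $C>0$ such that
\begin{equation}\label{eq:scaledHolder}
|u(y)-u(y')|\leq C\,r^{-\gamma}|y-y'|^\gamma\qquad\text{for }y,y'\in[x-r/2,x+r/2],
\end{equation}
whenever $0<r\leq1$ and $(x-r,x+r)\subset\Om$.
\end{lemma}

\begin{proof}
By $(g0)$, $g(u)$ is locally bounded, and it belongs to $C^\alpha_{\rm loc}(\Om)$, $0<\alpha<1$, whenever $u$ does. Finitely many applications of the estimates above give $u\in C^1(\Om)$. Since $2s<1$ and $\|u\|_*<\infty$, the function \eqref{eq:abs} is locally bounded and the integral defining $\Ds u$ is continuous in $\Om$. By Fubini's theorem this integral represents the distribution $\Ds u$. Rescaling \eqref{eq:Holder} gives \eqref{eq:scaledHolder}.
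\end{proof}

Let $I=(-\Delta)^{-s}$ be the Riesz potential, i.e. the convolution with a suitable positive multiple of $|x|^{-\beta}$. The Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{eq:HLS}
\|Ih\|_{L^q}\leq C_q\|h\|_{L^r},\qquad\text{where }2^*\leq q<\infty\text{ and }\frac1r=\frac1q+2s.
\end{equation}
Boundedness of weak solutions is known. We include a proof by the method of \cite[Section 2]{MS}, since it covers all intervals at once.

\begin{lemma}\label{lem:BK}
Let $u$ be a weak solution to \eqref{eq:BN}, where $\lambda=0$ if $\Om$ is unbounded. Then $u\in L^\infty(\R)$. In particular, $u$ is a solution.
\end{lemma}

\begin{proof}
Put $V:=|\lambda|\mathbf 1_\Om+|u|^{2^*-2}\in L^{1/(2s)}(\R)$ and $r_0:=\frac2{1+2s}$. Then $V|u|\in L^{r_0}(\R)$, so $w:=I(V|u|)\geq0$ belongs to $\cD^s(\R)$ and solves $\Ds w=V|u|$ weakly. The function $\phi:=(\pm u-w)_+$ belongs to $\cD^s(\Om)$, and $\langle\phi,\phi\rangle\leq\langle\pm u-w,\phi\rangle\leq0$. Hence
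\begin{equation}\label{eq:dom}
|u|\leq I(V|u|).
\end{equation}

Suppose that $u\in L^m(\R)$ for some $m\geq2^*$, and take $2^*\leq q<\infty$ with $1/q\geq1/m-2s$. For $L>1$ we write $V=V_1+V_2$, where $V_2:=V\mathbf 1_{\{1/L<V<L\}}$. Then $\|V_1\|_{L^{1/(2s)}}\to0$ as $L\to\infty$. By \eqref{eq:HLS} and H\"older's inequality, we can fix $L$ so that the positive operator $T\phi:=I(V_1\phi)$ has norm at most $1/2$ on both $L^{2^*}(\R)$ and $L^q(\R)$. Since $V_2|u|\in L^r(\R)$ for $1\leq r\leq m$, we have $h:=I(V_2|u|)\in L^q(\R)$. Iterating \eqref{eq:dom} we get
$$|u|\leq T^n|u|+\sum_{k=0}^{n-1}T^kh.$$
The first term tends to $0$ in $L^{2^*}(\R)$ and the series converges in $L^q(\R)$. Thus $u\in L^q(\R)$.

Starting from $m=2^*$, after finitely many steps we obtain $u\in L^q(\R)$ for all $2^*\leq q<\infty$. Therefore $V|u|\in L^r(\R)$ for all $r_0\leq r<\infty$. We now apply H\"older's inequality in \eqref{eq:dom}, with some $r>1/(2s)$ near the singularity of the kernel and with $r=r_0<1/(2s)$ away from it. This shows that $u$ is bounded.
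\end{proof}

\section{Poho\v{z}aev identity and proof of Theorem \ref{th:Poho}}\label{sec:Poho}

In this section $u$ is a fixed solution to \eqref{eq}. For a smooth function $X$ we put
$$K_X(x,y):=2\,\frac{X(x)-X(y)}{x-y}-X'(x)-X'(y),\qquad B(X):=\iint_{\R^2}\frac{u(x)u(y)}{|x-y|^{1+2s}}K_X(x,y)\,dx\,dy.$$
Note that $B(X)$ depends only on the values of $X$ in $\Om$. If $q$ is a polynomial of degree at most two and $z\in\mathbb C$, then $q(x)/(x-z)$ differs from $q(z)/(x-z)$ by an affine function of $x$. Hence
\begin{equation}\label{eq:K}
K_X(x,y)=q(z)\,\frac{(x-y)^2}{(x-z)^2(y-z)^2}\qquad\text{for }X(x)=\frac{q(x)}{x-z}.
\end{equation}
For $z\notin\overline\Om$ this gives $B(X)=q(z)\Phi_u(z)$, where
$$\Phi_u(z):=\iint_{\R^2}|x-y|^\beta\,\frac{u(x)}{(x-z)^2}\,\frac{u(y)}{(y-z)^2}\,dx\,dy.$$
The last integral converges absolutely, because $\beta-2=-1-2s$ and $\|u\|_*<\infty$.

We need one estimate for cut-off errors. Let $Y\in C_0^\infty(\R)$ be supported in $[a-2r,a+2r]$, and suppose that $|Y'|\leq Ar^{-1}$ and $|Y'''|\leq Ar^{-3}$. By the error bound for the trapezoidal rule,
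$$|K_Y(x,y)|\leq CAr^{-1}\min\{1,r^{-2}|x-y|^2\},\quad\text{and so}\quad \frac{|K_Y(x,y)|}{|x-y|^{1+2s}}\leq\frac{CAr^{-1}}{(r+|x-y|)^{1+2s}}.$$
Moreover, $K_Y(x,y)=0$ unless $x$ or $y$ lies in the support of $Y$. Therefore
\begin{equation}\label{eq:error}
\iint_{\R^2}\frac{|u(x)u(y)K_Y(x,y)|}{|x-y|^{1+2s}}\,dx\,dy\leq\frac{CA}{r}\int_{a-2r}^{a+2r}|u(x)|\,dx\int_\R\frac{|u(y)|}{(r+|y-a|)^{1+2s}}\,dy.
\end{equation}

\begin{lemma}\label{lem:compactX}
If $X\in C_0^\infty(\Om)$, then
\begin{equation}\label{eq:basic}
\kappa B(X)=-\int_\Om X'H(u)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
We multiply the equation by the continuous, compactly supported function
$$\vp:=Xu'+\frac\beta2X'u=(Xu)'-\frac{1+2s}2X'u.$$
Integration by parts gives
$$\int_\Om g(u)\vp\,dx=\int_\Om X'H(u)\,dx,\qquad \int_\Om u\vp\,dx=-s\int_\Om X'u^2\,dx.$$
For $\delta>0$ let $k_\delta(h):=(h^2+\delta^2)^{-1/2-s}$, $m_\delta:=\int_\R k_\delta\,dh$, and
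$$L_\delta u(x):=\int_\R(u(x)-u(y))k_\delta(x-y)\,dy.$$
By Lemma \ref{lem:reg}, $c_sL_\delta u\to g(u)$ pointwise and boundedly on the support of $X$ as $\delta\to0$. We write $h=x-y$, integrate by parts in $x$ and then symmetrize in $x$ and $y$. This yields
$$\begin{aligned}
\int_\Om\vp L_\delta u\,dx&=-sm_\delta\int_\Om X'u^2\,dx\\
&\quad+\frac12\iint_{\R^2} u(x)u(y)\Big(k_\delta'(h)\big(X(x)-X(y)\big)+\frac{1+2s}2k_\delta(h)\big(X'(x)+X'(y)\big)\Big)\,dx\,dy.
\end{aligned}$$
Put
$$\eta_\delta(h):=hk_\delta'(h)+(1+2s)k_\delta(h)=\frac{(1+2s)\delta^2}{(h^2+\delta^2)^{3/2+s}},$$
so that $\int_\R\eta_\delta\,dh=2sm_\delta$. Since $X(x)-X(y)=\frac h2\big(K_X(x,y)+X'(x)+X'(y)\big)$, we obtain
$$\begin{aligned}
\int_\Om\vp L_\delta u\,dx&=\frac14\iint_{\R^2}u(x)u(y)\,hk_\delta'(h)K_X(x,y)\,dx\,dy\\
&\quad+\frac12\int_\Om X'(x)u(x)\int_\R\big(u(y)-u(x)\big)\eta_\delta(h)\,dy\,dx.
\end{aligned}$$
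Both $|hk_\delta'(h)|$ and $\eta_\delta(h)$ are bounded by $(1+2s)|h|^{-1-2s}$. For $h\neq0$ we have $hk_\delta'(h)\to-(1+2s)|h|^{-1-2s}$ and $\eta_\delta(h)\to0$. By dominated convergence and \eqref{eq:error}, the first term tends to $-\frac{1+2s}4B(X)$. The second term tends to $0$, since \eqref{eq:abs} is bounded on the support of $X$. Multiplying by $c_s$ we get \eqref{eq:basic}.
\end{proof}

We call a real function $X$ {\em admissible} if it is smooth near $\overline\Om$, vanishes on $\partial\Om$, and
$$|X^{(j)}(x)|\leq C(1+|x|)^{-j-\nu}\qquad\text{for }x\in\Om,\ 0\leq j\leq3,$$
where $\nu=1$ if $\Om=\R$ and $\nu=0$ otherwise. We fix an even function $\chi\in C_0^\infty((-2,2))$ that equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$, and we put $\chi_k(x):=\chi(2^{-k}x)$.

\begin{lemma}\label{lem:adm}
If $X$ is admissible, then $B(X)$ converges absolutely and
$$\kappa B(X)=-\lim_{k\to\infty}\int_\Om(X\chi_k)'H(u)\,dx.$$
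\end{lemma}

\begin{proof}
After changing $X$ away from $\overline\Om$, we may assume that it is smooth on $\R$ and satisfies the above bounds on $\R$.

We first show that \eqref{eq:basic} holds if $X$ has compact support. By Lemma \ref{lem:compactX} we may assume that $\Om\neq\R$, so that $u$ is bounded. For $a\in\partial\Om$ and small $r>0$ let $Y_a:=X\chi((\cdot-a)/r)$. The restriction of $X-\sum_{a\in\partial\Om}Y_a$ to $\Om$ belongs to $C_0^\infty(\Om)$, so it satisfies \eqref{eq:basic}. Since $X(a)=0$, estimate \eqref{eq:error} applies to $Y_a$ with $A=Cr$. Hence $B(Y_a)=O(r^{1-2s})$, and clearly $\int_\Om Y_a'H(u)\,dx=O(r)$. Letting $r\to0$ we obtain \eqref{eq:basic} for $X$.

For a general admissible $X$, identity \eqref{eq:basic} thus holds for each $X\chi_k$. We apply \eqref{eq:error} to $Y=X(\chi_k-\chi_{k-1})$ with $a=0$, $r=2^k$ and $A=Cr^{-\nu}$. If $\Om\neq\R$, then $u$ is bounded and the right-hand side is $O(r^{-2s})$. If $\Om=\R$, then it is at most $Cr^{-2}r^{1+2s}\|u\|_*^2$. In both cases these bounds are summable over $k$. Hence $B(X)$ converges absolutely and $B(X\chi_k)\to B(X)$.
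\end{proof}

The next lemma is a quantitative form of the classical positivity of $\Lambda$.

\begin{lemma}\label{lem:Q}
We have $|\Lambda(x,y)|\leq2|xy|^{\beta/2}$. If $v$ is real and $|x|^{\beta/2}v\in L^1(\R)$, then $Q(v)\geq0$ and
\begin{equation}\label{eq:dual}
\Big|\int_\R v\psi\,dx\Big|^2\leq C\,Q(v)\,\|\psi\|_{H^1(\R)}^2\qquad\text{for }\psi\in C_0^\infty(\R)\text{ with }\psi(0)=0.
\end{equation}
In particular, $Q(v)=0$ only if $v=0$.
\end{lemma}

\begin{proof}
By scaling, there is $c>0$ such that $|x|^\beta=c\int_\R(1-\cos\xi x)|\xi|^{-1-\beta}\,d\xi$. Hence
$$\Lambda(x,y)=c\int_\R(e^{i\xi x}-1)(e^{-i\xi y}-1)\,\frac{d\xi}{|\xi|^{1+\beta}}.$$
By the Cauchy--Schwarz inequality, the same expression with the integrand replaced by its modulus is at most $\Lambda(x,x)^{1/2}\Lambda(y,y)^{1/2}=2|xy|^{\beta/2}$. So Fubini's theorem gives
$$Q(v)=c\int_\R\frac{|F(\xi)|^2}{|\xi|^{1+\beta}}\,d\xi,\qquad\text{where }F(\xi):=\int_\R(e^{i\xi x}-1)v(x)\,dx.$$
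If $\psi(0)=0$, then $\psi(x)=\frac1{2\pi}\int_\R\widehat\psi(\xi)(e^{i\xi x}-1)\,d\xi$, and thus $\int_\R v\psi\,dx=\frac1{2\pi}\int_\R\widehat\psi F\,d\xi$. Since $1+\beta<2$, the Cauchy--Schwarz inequality yields \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Poho}]
We may assume that $x_0=0$. By Lemma \ref{lem:reg} and $(g0)$,
\begin{equation}\label{eq:near0}
|u(x)|\leq C|x|\quad\text{and}\quad|H(u(x))|\leq Cx^2\qquad\text{for }|x|\leq1.
\end{equation}
Together with $\|u\|_*<\infty$, this shows that $|x|^{\beta/2}v$ and $|x|^\beta v$ are integrable. The equation at the point $0$ reads $\Ds u(0)=g(0)=0$, that is,
\begin{equation}\label{eq:moment}
\int_\R|y|^\beta v(y)\,dy=\int_\R\frac{u(y)}{|y|^{1+2s}}\,dy=0.
\end{equation}

We claim that
\begin{equation}\label{eq:limit}
\lim_{\eps\to0^+}\Phi_u(i\eps)=-Q(v).
\end{equation}
Let $v_\eps(x):=u(x)/(x-i\eps)^2$. By the definition of $\Lambda$,
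\begin{equation}\label{eq:split}
\Phi_u(i\eps)=2\int_\R v_\eps\,dx\int_\R|y|^\beta v_\eps\,dy-\iint_{\R^2}\Lambda(x,y)v_\eps(x)v_\eps(y)\,dx\,dy.
\end{equation}
Since $|v_\eps|\leq|v|$, the double integral tends to $Q(v)$ by Lemma \ref{lem:Q} and dominated convergence. By \eqref{eq:near0}, $\int_\R|v_\eps|\,dx=O(|\log\eps|)$. Moreover,
$$|v_\eps(y)-v(y)|\leq|v(y)|\,\frac{2\eps|y|+\eps^2}{y^2+\eps^2}\leq3|v(y)|\min\Big\{1,\frac{\eps}{|y|}\Big\}.$$
Therefore \eqref{eq:moment} and \eqref{eq:near0} imply that
$$\Big|\int_\R|y|^\beta v_\eps\,dy\Big|\leq C\int_0^1y^{\beta-1}\min\Big\{1,\frac\eps y\Big\}\,dy+C\eps\|u\|_*=O(\eps^\beta).$$
Thus the first term in \eqref{eq:split} is $O(\eps^\beta|\log\eps|)$, and \eqref{eq:limit} follows.

Now we choose the vector field. Let $q(x):=\prod_{e\in\partial\Om}(1-x/e)$, with $q=1$ if $\Om=\R$. Then $q(0)=1$ and $q>0$ in $\Om$. The constant $\omega:=-q''/2$ equals $1/|ab|$ if $\Om=(a,b)$ is bounded, and it vanishes otherwise. The function
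$$X_\eps(x):=\frac{x\,q(x)}{x^2+\eps^2}=\re\frac{q(x)}{x-i\eps}$$
is admissible, and
$$W_\eps(x):=-X_\eps'(x)=\re\frac{q(i\eps)}{(x-i\eps)^2}+\omega.$$
For $\eps\leq1$ we have $|W_\eps(x)|\leq Cx^{-2}+\omega$, and $W_\eps(x)\to x^{-2}+\omega$ for $x\neq0$. Lemma \ref{lem:adm} and \eqref{eq:K} give
\begin{equation}\label{eq:epsPoho}
\kappa\re\big(q(i\eps)\Phi_u(i\eps)\big)=\lim_{k\to\infty}\int_\Om\big(W_\eps\chi_k-X_\eps\chi_k'\big)H(u)\,dx.
\end{equation}
By \eqref{eq:limit}, the left-hand side tends to $-\kappa Q(v)$ as $\eps\to0^+$.

(a) In both cases $u$ is bounded and $\int_\Om|X_\eps\chi_k'|\,dx\to0$ as $k\to\infty$. So the right-hand side of \eqref{eq:epsPoho} equals $\int_\Om W_\eps H(u)\,dx$. We let $\eps\to0^+$, using \eqref{eq:near0} and dominated convergence, and obtain \eqref{eq:Poho}.

(b) We have $X_\eps\chi_k'\leq0$ in $\Om$. For small $\eps$ we also have $W_\eps\geq0$ on $\{|x|\geq1\}$, because there the arguments of $q(i\eps)$ and $(x-i\eps)^2$ are uniformly small. By $(g1)$, the right-hand side of \eqref{eq:epsPoho} is then at least $\int_{-1}^1W_\eps H(u)\,dx$. Letting $\eps\to0^+$ we find that
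$$-\kappa Q(v)\geq\int_{-1}^1H(u)\Big(\frac1{x^2}+\omega\Big)\,dx\geq0.$$
Lemma \ref{lem:Q} yields $v=0$, so $u=0$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

By Lemma \ref{lem:BK} it suffices to consider solutions. For $g(t)=|t|^{2^*-2}t$ we have $H=0$. Suppose that $u$ is not identically zero. By Theorem \ref{th:Poho}(b), $u$ has no zero in $\Om$, so we may assume that $u>0$ in $\Om$.

\begin{proof}[Proof of (a)]
Take a real number $z\notin\overline\Om$ and put $q(x):=\prod_{e\in\partial\Om}(x-e)$. The function $X(x)=q(x)/(x-z)$ is admissible, so Lemma \ref{lem:adm} and \eqref{eq:K} give $q(z)\Phi_u(z)=0$. This is impossible, since $q(z)\neq0$ and the integrand of $\Phi_u(z)$ is positive a.e. in $\Om\times\Om$.
\end{proof}

\begin{proof}[Proof of (b)]
We pass to the integral equation in the usual way. Let $p:=2^*-1$ and $w_k:=I(\chi_ku^p)$. Then $w_k\in C^1(\R)$, $w_k$ tends to $0$ at infinity, and
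$$\Ds(u-w_k)=(1-\chi_k)u^p\geq0\quad\text{in }\R.$$
If $u-w_k$ were negative somewhere, then it would attain a negative minimum, and at that point $\Ds(u-w_k)<0$. Hence $w_k\leq u$, and by monotone convergence $w:=I(u^p)\leq u$. By dominated convergence, $\Ds(u-w)=0$ in $\R$ in the sense of distributions.

For $s<1/2$, every distributional solution to $\Ds h=0$ in $\R$ with $\|h\|_*<\infty$ is constant \cite{Fall}. Thus $u-w$ is a nonnegative constant. It is zero, for otherwise $u$ would be bounded away from zero and $w$ would be infinite. So $u=I(u^p)$. By \cite{CLO,Li}, every positive solution $u\in L^{2^*}_{\rm loc}(\R)$ of this integral equation is a multiple of $(\mu^2+(x-x_0)^2)^{-\beta/2}$ for some $\mu>0$ and $x_0\in\R$. The multiple is determined by scaling and the well-known formula
\[
\Ds(1+x^2)^{-\beta/2}=4^s\,\frac{\Gamma(\frac12+s)}{\Gamma(\frac12-s)}\,(1+x^2)^{-p\beta/2}.\qedhere
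\]
\end{proof}

\section{Compactness lemma}\label{sec:comp}

If $s>1/4$, then the fundamental solution $|x|^{-\beta}$ is locally square integrable. This feature of critical dimensions was exploited by Grunau \cite{Grunau} for positive solutions of polyharmonic problems. We need a local version, in which the sign is known only on an interval.

\begin{lemma}\label{lem:comp}
Let $1/4<s<1/2$. Suppose that $w_n\in L^\infty(\R)\cap C^1((-1,1))$, that $\Ds w_n\geq0$ in $(-1,1)$, and that $\sup_n\|w_n\|_*<\infty$. Then $(w_n)$ is precompact in $L^2(-1/2,1/2)$.
\end{lemma}

\begin{proof}
Fix $0\leq\eta\in C_0^\infty((-1,1))$ with $\eta=1$ on $[-1/2,1/2]$. Since $2s<1$,
\begin{equation}\label{eq:eta}
\int_\R\frac{|\eta(x)-\eta(y)|}{|x-y|^{1+2s}}\,dx\leq\frac C{(1+|y|)^{1+2s}}\qquad\text{for }y\in\R.
\end{equation}
We have
$$\Ds(\eta w_n)(x)=\eta(x)\Ds w_n(x)+c_s\int_\R\frac{\eta(x)-\eta(y)}{|x-y|^{1+2s}}\,w_n(y)\,dy.$$
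By \eqref{eq:eta}, the second term is bounded in $L^1(\R)$. So is the first one, because it is nonnegative and its integral equals $\int_\R w_n\Ds\eta\,dx\leq C\|w_n\|_*$. Thus $\eta w_n$ and $\Ds(\eta w_n)$ are bounded in $L^1(\R)$, which gives
$$|\widehat{\eta w_n}(\xi)|\leq C(1+|\xi|)^{-2s}.$$
Consequently $(\eta w_n)$ is bounded in $H^\tau(\R)$ for $0<\tau<2s-\frac12$, and the Rellich theorem applies.
\end{proof}

\section{Brezis--Nirenberg problem}\label{sec:BN}

By translation and scaling we may assume that $\Om=(-1,1)$. Since $s>1/4$, we can fix $\gamma$ with
$$\tfrac12<\gamma<2s.$$
Let $u\neq0$ be a weak solution to \eqref{eq:BN} with $\lambda>0$. By Lemma \ref{lem:BK} it is a bounded solution, and now $H(t)=-s\lambda t^2$. We put
$$O:=\{x\in\Om:u(x)\neq0\},\qquad \delta(x):=\dist(x,\R\setminus O),\qquad d(x):=1-|x|.$$
Note that $\delta\leq d$ in $\Om$. We measure the size of $u$ relative to its zeros by
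$$M:=\sup_{x\in O}\Big(\frac{d(x)}{\delta(x)}\Big)^\gamma\Big(\frac1{\delta(x)}\int_{|y-x|<\delta(x)/2}u(y)^2\,dy\Big)^{1/2}.$$
Then $0<M<\infty$. Indeed, if $\delta(x)\geq d(x)/2$, then the expression under the supremum is at most $2^\gamma\|u\|_{L^\infty}$. Otherwise $u$ has a zero in $\Om$ at distance $\delta(x)$ from $x$, and we apply \eqref{eq:scaledHolder} with $r=d(x)$. In the next lemma the constants depend only on $s$ and $\gamma$.

\begin{lemma}\label{lem:M}
Let $r>0$. If $x_0\in\overline\Om\setminus O$, then
\begin{equation}\label{eq:M1}
\int_{x_0-r}^{x_0+r}u^2\,dx\leq CM^2r.
\end{equation}
If $x_0\in\Om\setminus O$ and $v(x)=u(x_0+x)/x^2$, then
\begin{equation}\label{eq:M2}
\int_{x_0-r}^{x_0+r}u^2\,dx\leq CM^2r\Big(\frac r{d(x_0)}\Big)^{2\gamma}
\end{equation}
and
\begin{equation}\label{eq:M3}
Q(v)\leq\frac{C\lambda M^2}{d(x_0)}.
\end{equation}
Finally, for real $z>1$,
\begin{equation}\label{eq:M4}
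\Phi_u(z)\leq\frac{C\lambda M^2}{z-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in O$ with $|y-x_0|<r$, so that $\delta(y)<r$. If $|x-y|<\delta(y)/3$, then $\frac23\delta(y)<\delta(x)<\frac43\delta(y)$. Hence $x\in O$, $|x-x_0|<2r$ and $|y-x|<\delta(x)/2$. With $E:=O\cap(x_0-2r,x_0+2r)$, it follows that
$$1\leq\int_E\frac2{\delta(x)}\,\mathbf 1_{\{|y-x|<\delta(x)/2\}}\,dx.$$
We multiply by $u(y)^2$, integrate in $y$ and use the definition of $M$ to get
$$\int_{x_0-r}^{x_0+r}u^2\,dy\leq2M^2\int_E\Big(\frac{\delta(x)}{d(x)}\Big)^{2\gamma}\,dx.$$
As $\delta\leq d$, this proves \eqref{eq:M1}, and also \eqref{eq:M2} for $r\geq d(x_0)/4$. If $r<d(x_0)/4$, then $\delta\leq2r$ and $d\geq d(x_0)/2$ on $E$, and \eqref{eq:M2} follows again.

By \eqref{eq:M1} with $x_0=1$ and $r=2$, we have $\int_\Om u^2\,dx\leq CM^2$. Let $x_0\in\Om\setminus O$. We sum over dyadic annuli around $x_0$, using \eqref{eq:M2} for $r\leq d(x_0)$ and \eqref{eq:M1} for $r>d(x_0)$. Since $2\gamma>1$, this gives
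$$\int_\Om\frac{u^2}{(x-x_0)^2}\,dx\leq\frac{CM^2}{d(x_0)}.$$
Now \eqref{eq:M3} follows from \eqref{eq:Poho}, which in the present case reads
$$\kappa Q(v)=s\lambda\int_\Om u^2\Big(\frac1{(x-x_0)^2}+\frac1{1-x_0^2}\Big)\,dx.$$

Finally, we apply Lemma \ref{lem:adm} and \eqref{eq:K} to $X(x)=(1-x^2)/(x-z)$ and obtain
$$\kappa\Phi_u(z)=s\lambda\int_\Om u^2\Big(\frac1{z^2-1}-\frac1{(x-z)^2}\Big)\,dx.$$
This implies \eqref{eq:M4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:BN}]
The case $\lambda=0$ is covered by Theorem \ref{th:main}. Suppose that there are nontrivial weak solutions $u_n$ with $\lambda_n\to0^+$. Let $M_n$ be the number $M$ associated with $u_n$, and let $x_n$ be a point at which the expression under the supremum is at least $M_n/2$. Replacing $u_n$ by $\pm u_n(\pm\,\cdot)$, we may assume that $x_n\geq0$ and $u_n(x_n)>0$. Let $\delta_n$ and $d_n=1-x_n$ be the values of $\delta$ and $d$ at $x_n$, and define
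$$m_n:=M_n\Big(\frac{\delta_n}{d_n}\Big)^\gamma,\qquad w_n(t):=\frac{u_n(x_n+\delta_nt)}{m_n}.$$
Then $w_n>0$ and $\Ds w_n>0$ in $(-1,1)$, and
\begin{equation}\label{eq:norm}
\int_{-1/2}^{1/2}w_n^2\,dt\geq\frac14.
\end{equation}

Let $y_n$ be a zero of $u_n$ in $\Om$, or a point of $\partial\Om$, such that $|y_n-x_n|=\delta_n$. For $R\geq1$ we apply Lemma \ref{lem:M} at $y_n$ with $r=2R\delta_n$. If $\delta_n>d_n/2$, then we use \eqref{eq:M1}. If $\delta_n\leq d_n/2$, then $d(y_n)\geq d_n/2$ and we use \eqref{eq:M2}. In both cases
$$\int_{-R}^Rw_n^2\,dt\leq CR^{1+2\gamma}\qquad\text{for }R\geq1.$$
Since $\gamma<2s$, the Cauchy--Schwarz inequality on dyadic annuli gives
\begin{equation}\label{eq:tail}
\|w_n\|_*\leq C\quad\text{and}\quad\int_{|t|>R}\frac{|w_n(t)|}{(1+|t|)^{1+2s}}\,dt\leq CR^{\gamma-2s}\qquad\text{for }R\geq1.
\end{equation}
By Lemma \ref{lem:comp}, along a subsequence, $w_n\to w$ weakly in $L^2_{\rm loc}(\R)$ and strongly in $L^2(-1/2,1/2)$. By \eqref{eq:norm}, $w$ does not vanish a.e. in $(-1/2,1/2)$. We reach a contradiction in each of the following two cases.

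\begin{center}
\textbf{Case I: a zero stays at the scale of $x_n$.}
\end{center}

By this we mean that there is $L\geq2$ such that, for infinitely many $n$, $u_n$ has a zero $z_n\in\Om$ with
\begin{equation}\label{eq:caseI}
|z_n-x_n|\leq L\delta_n\quad\text{and}\quad d(z_n)\geq d_n/L.
\end{equation}
For these $n$ put $t_n:=(z_n-x_n)/\delta_n$ and $v_n(t):=w_n(t_n+t)/t^2$. By scaling and \eqref{eq:M3},
$$Q(v_n)\leq\frac{\delta_n^{1+2s}}{m_n^2}\cdot\frac{C\lambda_nM_n^2}{d(z_n)}\leq CL\lambda_n\Big(\frac{\delta_n}{d_n}\Big)^{1+2s-2\gamma}d_n^{2s}\leq CL\lambda_n,$$
where we used $2\gamma<4s<1+2s$. Let $\vp\in C_0^\infty((-1/2,1/2))$. The functions $\psi_n(t):=t^2\vp(t_n+t)$ vanish at $0$ and are bounded in $H^1(\R)$, because $|t_n|\leq L$. Hence \eqref{eq:dual} yields
$$\int_\R w_n\vp\,dt=\int_\R v_n\psi_n\,dt\to0.$$
Thus $w=0$ a.e. in $(-1/2,1/2)$, which is a contradiction.

\begin{center}
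\textbf{Case II: all zeros escape.}
\end{center}

Here, for every $L\geq2$, no zero satisfies \eqref{eq:caseI} once $n$ is large. Then $\delta_n>d_n/2$ for large $n$, since otherwise $y_n$ would satisfy \eqref{eq:caseI} with $L=2$. In the variable $t$, the interval $\Om$ becomes $(a_n,b_n)$, where $a_n\leq-1$ and $b_n=d_n/\delta_n\in[1,2)$. Along a subsequence, $a_n\to a\in[-\infty,-1]$ and $b_n\to b\in[1,2]$.

Let $J\subset(a,b)$ be a compact interval containing $0$. For large $n$, a zero of $w_n$ in $J$ would give a zero of $u_n$ satisfying \eqref{eq:caseI}, with $L$ independent of $n$. Hence $w_n>0$ on $J$ for large $n$. Since $w=0$ a.e. outside $(a,b)$, we conclude that $w\geq0$ a.e. in $\R$.

Put $z:=x_n+3\delta_n$, so that $z-1=3\delta_n-d_n>\delta_n$. By scaling, \eqref{eq:M4} and the inequality $m_n\geq2^{-\gamma}M_n$,
$$\Phi_{w_n}(3)=\frac{\delta_n^{1+2s}}{m_n^2}\,\Phi_{u_n}(z)\leq C\lambda_n\delta_n^{2s}\leq C\lambda_n.$$
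The functions $w_n$ are supported in $(-\infty,2]$. On $(-\infty,2]^2$, the kernel $|t-\tau|^\beta(t-3)^{-2}(\tau-3)^{-2}$ is continuous and bounded by $C(1+|t|)^{-1-2s}(1+|\tau|)^{-1-2s}$. Moreover, $w_n(t)w_n(\tau)\to w(t)w(\tau)$ weakly in $L^2_{\rm loc}(\R^2)$, and the tails are uniformly small by \eqref{eq:tail}. Therefore
$$\iint_{(-\infty,2]^2}\frac{|t-\tau|^\beta\,w(t)w(\tau)}{(t-3)^2(\tau-3)^2}\,dt\,d\tau=\lim_{n\to\infty}\Phi_{w_n}(3)\leq0.$$
As $w\geq0$, this forces $w=0$, which is again a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSY} L. Brasco, M. Squassina, Y. Yang, {\em Global compactness results for nonlocal problems}, Discrete Contin. Dyn. Syst. Ser. S {\bf 11} (2018), 391--424.

\bibitem{BrezisKato} H. Brezis, T. Kato, {\em Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. {\bf 58} (1979), 137--151.

\bibitem{BN} H. Brezis, L. Nirenberg, {\em Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. {\bf 36} (1983), 437--477.

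\bibitem{CLO} W. Chen, C. Li, B. Ou, {\em Classification of solutions for an integral equation}, Comm. Pure Appl. Math. {\bf 59} (2006), 330--343.

\bibitem{Ding} W. Ding, {\em On a conformally invariant elliptic equation on $\R^n$}, Comm. Math. Phys. {\bf 107} (1986), 331--335.

\bibitem{DFW} S. M. Djitte, M. M. Fall, T. Weth, {\em A generalized fractional Pohozaev identity and applications}, Adv. Calc. Var. {\bf 17} (2024), 237--253.

\bibitem{Fall} M. M. Fall, {\em Entire $s$-harmonic functions are affine}, Proc. Amer. Math. Soc. {\bf 144} (2016), 2587--2592.

\bibitem{FallWeth} M. M. Fall, T. Weth, {\em Nonexistence results for a class of fractional elliptic boundary value problems}, J. Funct. Anal. {\bf 263} (2012), 2205--2227.

\bibitem{Log} {\em Fine boundary regularity and Pohozaev identity for the logarithmic Laplacian}, preprint, arXiv:2612.12497.

\bibitem{FrankLenzmann} R. L. Frank, E. Lenzmann, {\em Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. {\bf 210} (2013), 261--318.

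\bibitem{GarridoMusso} D. Garrido, M. Musso, {\em Entire sign-changing solutions with finite energy to the fractional Yamabe equation}, Pacific J. Math. {\bf 283} (2016), 85--114.

\bibitem{Grunau} H.-Ch. Grunau, {\em On a conjecture of P. Pucci and J. Serrin}, Analysis {\bf 16} (1996), 399--403.

\bibitem{HS} V. Hern\'andez-Santamar\'{\i}a, A. Salda\~na, {\em Existence and convergence of solutions to fractional pure critical exponent problems}, Adv. Nonlinear Stud. {\bf 21} (2021), 827--854.

\bibitem{Li} Y. Y. Li, {\em Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. {\bf 6} (2004), 153--180.

\bibitem{Lieb} E. H. Lieb, {\em Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. {\bf 118} (1983), 349--374.

\bibitem{MS} J. Mederski, J. Siemianowski, {\em Biharmonic nonlinear scalar field equations}, arXiv preprint, July 2021.

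\bibitem{Mercuri} C. Mercuri, {\em Unique continuation, nonexistence and bubbling for the critical $p$-Laplace equation in the plane}, arXiv:2609.34204.

\bibitem{PalatucciPisante} G. Palatucci, A. Pisante, {\em A global compactness type result for Palais--Smale sequences in fractional Sobolev spaces}, Nonlinear Anal. {\bf 117} (2015), 1--7.

\bibitem{PucciSerrin} P. Pucci, J. Serrin, {\em Critical exponents and critical dimensions for polyharmonic operators}, J. Math. Pures Appl. {\bf 69} (1990), 55--83.

\bibitem{Robert} F. Robert, {\em Critical dimensions for polyharmonic operators: the Pucci--Serrin conjecture for solutions of bounded energy}, arXiv:2407.14893.

\bibitem{RSreg} X. Ros-Oton, J. Serra, {\em The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. {\bf 101} (2014), 275--302.

\bibitem{RS} X. Ros-Oton, J. Serra, {\em The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. {\bf 213} (2014), 587--628.

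\bibitem{Schoenberg} I. J. Schoenberg, {\em Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. {\bf 44} (1938), 522--536.

\bibitem{SV} R. Servadei, E. Valdinoci, {\em The Brezis--Nirenberg result for the fractional Laplacian}, Trans. Amer. Math. Soc. {\bf 367} (2015), 67--102.

\bibitem{Silvestre} L. Silvestre, {\em Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. {\bf 60} (2007), 67--112.

\bibitem{SWY} L. Sun, J. Wei, W. Yang, {\em On Brezis' first open problem: a complete solution}, arXiv:2503.06904.

\bibitem{VdV} R. C. A. M. Van der Vorst, {\em Best constant for the embedding of the space $H^2\cap H^1_0(\Omega)$ into $L^{2N/(N-4)}(\Omega)$}, Differential Integral Equations {\bf 6} (1993), 259--276.

\end{thebibliography}

\end{document}
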